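\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{itemsep=3pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lf}{\mathsf{L}}
\newcommand{\Rt}{\mathsf{R}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Restore}{\textsc{Restore}}
\newcommand{\Transfer}{\textsc{Transfer}}
\newcommand{\Serve}{\textsc{Serve}}
\newcommand{\Solve}{\textsc{Solve}}

\title{\Large Hall's Theorem on Abelian Groups in Near-Linear Time:\\
Sums of Two Permutations, Sequentially and in Parallel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Marshall Hall (1952) says that a sequence of $n$ elements of an abelian group $G$ of order $n$ is the termwise sum of two permutations of $G$ whenever its terms add up to zero. Hall's exchange argument finds the permutations in $O(n^2)$ time, and to our knowledge no faster algorithm was known, even for cyclic groups. By performing many exchanges at once we obtain the following results:

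(1) We give a \emph{deterministic} algorithm that finds the two permutations in $O(n\log^3 n)$ time and $O(n)$ space, for every finite abelian group and every zero-sum sequence. The running time is optimal up to the polylogarithmic factor. As consequences, a list of throw heights with integer average can be arranged into a juggling sequence, and a full batch of odd-weight requests to the binary simplex code can be served, in near-linear time.

(2) We show that the same search problem is in $\mathsf{NC}$: it can be solved deterministically in $O(\log^4 n)$ time with $n$ processors.
\end{abstract}

\section{Introduction}
Let $G$ be an abelian group of order $n$. A \emph{permutation} of $G$ is a sequence that lists every element of $G$ exactly once. Since $z\mapsto -z$ is a bijection, we have $2\sum_{z\in G}z=0$. So if $x$ and $y$ are permutations of $G$, then the $n$ elements $x_i+y_i$ add up to zero. Hall~\cite{Hal52} proved that this is the only restriction: every sequence $b_1,\dots,b_n\in G$ with sum zero has the form $b_i=x_i+y_i$ for two permutations $x$ and $y$. The theorem is often stated with differences, which amounts to replacing $x$ by $-x$. For cyclic groups it says which lists of throw heights can be juggled in some order~\cite{BEGW94,Pol03}. For the groups $\Z_2^d$ it is used to serve simultaneous requests in coded storage~\cite{HKRS23}.

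Hall's proof is an algorithm. It corrects one term at a time by a chain of exchanges that visits each other term at most once, so it runs in $O(n^2)$ time. The variant of Hollmann, Khathuria, Riet and Skachek~\cite{HKRS23} works in the same way. Another basic result on zero sums, the Erd\H{o}s--Ginzburg--Ziv theorem, also began with a quadratic algorithm~\cite{DMM09}, which a series of papers has improved to linear time~\cite{CI21,CKL22,Leu25,Jo26}. For Hall's theorem we are not aware of any subquadratic algorithm, deterministic or randomized, or of any parallel algorithm of polylogarithmic depth. In this paper we determine the complexity of the problem in both models up to polylogarithmic factors.

\subsection{Our Contributions}
Our main result is a near-linear time algorithm. The group is given as a product of cyclic groups, and the machine is a word RAM (see Section~\ref{sec:prelim}).

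\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given an abelian group $G$ of order $n\ge2$ and elements $b_1,\dots,b_n\in G$ with $\sum_i b_i=0$, computes permutations $x,y$ of $G$ such that $x_i+y_i=b_i$ for all $i$. It takes $O(n\log^3 n)$ time and $O(n)$ words of space.
\end{theorem}

The hidden constants are absolute. In particular, they do not depend on the number of cyclic factors of $G$ or on the multiplicities of the $b_i$. Each link in one of Hall's chains is found from the previous one, and each chain depends on all earlier chains. Our algorithm instead makes $O(\log^3 n)$ passes over the data, each of which is easy to parallelize. This gives our second result.

\begin{theorem}\label{thm:parallel}
The problem of Theorem~\ref{thm:main} can be solved deterministically in $O(\log^4 n)$ time on a CREW PRAM with $n$ processors.
\end{theorem}

The known reductions to Hall's theorem, which we recall in Appendix~\ref{app:applications}, now give the following. A sequence $t_0,\dots,t_{n-1}$ of nonnegative integers is a \emph{juggling sequence} if the numbers $i+t_i$ are distinct modulo $n$.

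\begin{corollary}\label{cor:applications}
For $n\ge2$, each of the following tasks can be solved deterministically in $O(n\log^3 n)$ time.
\begin{enumerate}[label=(\alph*)]
\item Given $m<n$ arbitrary elements $b_1,\dots,b_m$ of an abelian group of order $n$, find distinct elements $a_1,\dots,a_m$ such that the sums $a_i+b_i$ are distinct.
\item Given $n$ nonnegative word-size integers whose average is an integer, rearrange them into a juggling sequence.
\item Given $n=2^{d-1}$ vectors $v_1,\dots,v_n\in\F_2^d$ of odd weight, find disjoint sets $I_1,\dots,I_n\subseteq\F_2^d\setminus\{0\}$, each of size at most two, such that the vectors in $I_i$ add up to $v_i$.
\end{enumerate}
\end{corollary}

Task (c) is the decoding problem for the simplex code as an \emph{odd batch code}. It was solved in~\cite{HKRS23} by one exchange chain per request.

\subsection{Our Techniques}
We regard the indices as \emph{items}. Item $i$ holds the two elements $x_i$ and $y_i$, and its \emph{value} is $x_i+y_i$. We start with all values equal to zero and move value between items until item $i$ has value $b_i$.

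(1) \emph{Many exchanges in one pass.} Each of Hall's chains has an invariant, a group element $k$ that we call its \emph{shift}. For a fixed shift, let item $i$ point to the item $j$ with $y_j=x_i+k$. This partitions the items into \emph{$k$-cycles}, and a chain with shift $k$ follows these pointers. Suppose that many disjoint pairs of items are joined by disjoint segments of $k$-cycles, for the same $k$. We show that for any $g\in G$, the amount $g$ can be moved within all these pairs in $O(n)$ total time. For a single pair this is essentially Hall's exchange. The difficulty is that different pairs need different shifts. It can happen that, whichever shift we try, almost all the items that we want to correct lie on different cycles.

(2) \emph{Pairing or steering.} Our main idea is to exploit this bad case. An entire $k$-cycle can be reflected without changing any value. So if the relevant items lie on different $k$-cycles, we can decide for each of them separately whether to move it. We go through a fixed list of $O(\log n)$ shifts, chosen so that suitable decisions lead from any position to one common target. At each shift, either many items share cycles and we pair them, or almost all are alone and we steer them one step towards the target. The target can hold only one item, so most items must get paired on the way.

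There is a complication: moving value within the pairs also displaces the items that are being steered. We show that each displacement is the reflection of the current step, which does no harm, followed by a translation by $\pm g$. All these translations are along the same element $g$. The items that reach the end therefore lie in an arithmetic progression of length $O(\log n)$, and they are few enough to be treated one by one.

(3) \emph{Correcting the values.} We can choose the amount $g$, but we cannot choose who is paired with whom. We write the errors in binary and pair items whose errors have a common bit. One item of a pair loses this bit, and the other gets a carry. Carries can wrap around, since the cyclic factors need not have order a power of two. Giving bit $s$ the weight $(3/2)^s$ yields a potential that decreases in spite of this, and $O(\log^2 n)$ pairing phases suffice.

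\subsection{Other Related Work}
Hall's theorem was rediscovered by Salzborn and Szekeres~\cite{SS79}; see~\cite{UV19} for an exposition and for infinite groups. The number of representations as a sum of permutations is studied by Fourier analysis in~\cite{EMM19,Ebe17}. The group structure is important for our problem: over the integers it is strongly NP-complete to decide whether a sequence is the sum of two permutations of $\{1,\dots,n\}$~\cite{YHL04}.

The invariant of an exchange chain is explicit in~\cite{HKRS23}. In the binary case, the cycles of a fixed shift and the exchanges along their segments were used by Yohananov and Yaakobi~\cite{YY22} to construct functional batch codes. The general plan of giving many augmentations the same type, so that their alternating paths become disjoint, is familiar from edge coloring; see, e.g., \cite{ABB25}.

Balister, Gy\H{o}ri and Schelp~\cite{BGS11} conjectured a non-bipartite analogue of Hall's theorem, on partitions of $\F_2^d$ into pairs with prescribed nonzero differences. Zabokritskiy (Yohananov)~\cite{Zab26} recently gave an existential proof. The case in which all differences lie outside a hyperplane is Hall's theorem for $\Z_2^{d-1}$, so Theorem~\ref{thm:main} applies to it. We make no claim about the general case.

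\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\dots,n\}$, and $\log$ is the binary logarithm. The group is $G=\Z_{m_1}\times\dots\times\Z_{m_r}$ with all $m_j\ge2$, so $n=\prod_j m_j$ and $r\le\log n$. An element is stored as its mixed-radix index in $\{0,\dots,n-1\}$. We use a RAM with words of $\Theta(\log n)$ bits and the usual arithmetic and bit operations. After $O(n\log n)$ preprocessing time, and with $O(n)$ words of tables, addition and negation in $G$ take constant time (Appendix~\ref{app:implementation}).

Let $e_j\in G$ have a $1$ in coordinate $j$ and $0$ elsewhere, and let $d_j=\lceil\log m_j\rceil$. We list the elements $2^se_j$, for $j\in[r]$ and $0\le s<d_j$, as $g_1,\dots,g_\ell$. Then $\ell=\sum_j d_j\le 2\log n$. Writing each coordinate in binary shows that every element of $G$ is the sum of a subset of $g_1,\dots,g_\ell$.

\section{Writing a Sequence as a Sum of Two Permutations}\label{sec:main}
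This section describes the sequential algorithm and proves Theorem~\ref{thm:main}. The proof does not assume Hall's theorem.

\subsection{Data Structures and the Algorithm}
\paragraph{Data structures.} The algorithm stores three objects.

(1) \emph{A configuration.} There are $n$ \emph{items} $1,\dots,n$, and item $n$ is called the \emph{bank}. Each item has two \emph{tokens}, which are \emph{siblings} of each other. One token of each item is permanently \emph{marked}. There are $2n$ \emph{slots}: a left slot $(z,\Lf)$ and a right slot $(z,\Rt)$ for every \emph{position} $z\in G$. A \emph{configuration} is a bijection between tokens and slots, which we store in both directions as arrays. A token is called left or right according to its current slot. The \emph{value} $\val(i)$ is the sum of the positions of the two tokens of $i$.

An item is \emph{proper} if it has one left and one right token, and a configuration is proper if all items are. In that case we write $x_i$ and $y_i$ for the positions of the left and the right token of $i$. Both $x$ and $y$ are then permutations of $G$. Thus our goal is a proper configuration with $\val(i)=b_i$ for all $i$.

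(2) \emph{Levels of slots.} For $k\in G$, let $\tau_k$ be the involution on slots defined by
\[
\tau_k(z,\Lf)=(z+k,\Rt),\qquad \tau_k(z,\Rt)=(z-k,\Lf).
\]
Let $T=2\ell+1$ and
\[
(k_1,k_2,\dots,k_T)=(0,g_1,0,g_2,\dots,0,g_\ell,0).
\]
We define sets of slots $S_T\subseteq S_{T-1}\subseteq\dots\subseteq S_0$ by
\begin{equation}\label{eq:levels}
S_T=\{(0,\Lf)\},\qquad S_{t-1}=S_t\cup\tau_{k_t}(S_t)\quad(1\le t\le T).
\end{equation}
We will see that $S_0$ contains all slots. The \emph{level} of a slot is the largest $t$ for which it belongs to $S_t$. The levels are stored in an array and never change.

(3) \emph{Debts.} For every item $i<n$ and every $j\in[r]$ we keep an integer $u_{i,j}$. Between the phases of the algorithm these integers satisfy
\begin{equation}\label{eq:debt}
0\le u_{i,j}<2^{d_j+2}\qquad\text{and}\qquad b_i-\val(i)=\sum_{j=1}^r u_{i,j}\,e_j .
\end{equation}
No debts are kept for the bank. A \emph{type} is a pair $(j,s)$ with $j\in[r]$ and $0\le s\le d_j+1$. There are $Q=\ell+2r\le4\log n$ types, so the debts of an item fit into $O(1)$ words. Let $E_{j,s}$ be the set of items $i<n$ such that bit $s$ of $u_{i,j}$ is set, where bit $0$ is the least significant one. The \emph{weight} of type $(j,s)$ is $(3/2)^s\,|E_{j,s}|$.

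\paragraph{Initialization.} Let $z_1,\dots,z_n$ be the elements of $G$. We put the tokens of item $i$ on $(z_i,\Lf)$ and $(-z_i,\Rt)$. This configuration is proper and all its values are zero. We let $u_{i,j}\in\{0,\dots,m_j-1\}$ be coordinate $j$ of $b_i$, and we compute the levels from~\eqref{eq:levels} in $T$ passes over the slots. All this takes $O(n\log n)$ time.

\paragraph{Switching links.} A \emph{$k$-link} is a pair of slots $\{(z,\Lf),(z+k,\Rt)\}$. For each $k$, the $k$-links partition the slots. To \emph{switch} a link is to exchange the two tokens on it. Each of them moves from its slot $p$ to $\tau_k(p)$. The left token becomes right and its position increases by $k$, while the right token becomes left and its position decreases by $k$. The algorithm changes the configuration only by switching links.

In a proper configuration, let $\pi_k(i)$ be the item $i'$ with $y_{i'}=x_i+k$. Then $\pi_k$ is a permutation of the items, and we identify its arc $i\to\pi_k(i)$ with the $k$-link that carries the left token of $i$ and the right token of $\pi_k(i)$. The cycles of $\pi_k$, including fixed points, are the \emph{$k$-cycles}. A \emph{$k$-path} is a sequence of at least two distinct items in which each item after the first is the image of its predecessor under $\pi_k$. To switch a $k$-path or a $k$-cycle is to switch the links of all its arcs.

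\paragraph{Transferring value.} The first subroutine turns an arbitrary configuration into a proper one. The second starts from a proper configuration and a family $\mathcal P$ of $k$-paths, no two of which share an item. It moves the amount $g$ from the last item of each path to the first.

\begin{center}
\begin{tabular}{|p{0.95\textwidth}|}
\hline
\Restore$(k)$
\begin{enumerate}
\item Form the multigraph $\Gamma$ on the tokens that has one edge for each pair of siblings and one edge for each pair of tokens on a common $k$-link.
\item Color the tokens black and white so that every edge of $\Gamma$ has ends of different colors.
\item Switch every $k$-link whose left token is black.
\end{enumerate}\\
\hline
\Transfer$(k,\mathcal P,g)$
\begin{enumerate}
\item Switch all the $k$-paths in $\mathcal P$.
\item Call \Restore$(k-g)$.
\end{enumerate}\\
\hline
\end{tabular}
\end{center}

\paragraph{Serving a set of items.} The central subroutine receives a nonempty set $E\subseteq[n-1]$ and an element $g$. It changes the values of most items of $E$ by $\pm g$. It keeps a set $A$ of \emph{active} items, and for each of them a \emph{nominal slot} $\sigma(i)$. The nominal slot will agree with the true slot of the marked token of $i$ up to a small multiple of $g$.

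\begin{center}
\begin{tabular}{|p{0.95\textwidth}|}
\hline
\Serve$(E,g)$
\begin{enumerate}
\item Set $A=E$ and $E^+=E^-=\emptyset$. For $i\in A$, let $\sigma(i)$ be the slot of the marked token of $i$.
\item\label{st:loop} For $t=1,\dots,T$:
\begin{enumerate}
\item\label{st:cycles} Compute the $k_t$-cycles. Call an active item \emph{crowded} if its cycle contains another active item.
\item\label{st:pair} If more than $|E|/(4T)$ items are crowded:
\begin{enumerate}
\item On each cycle, list the active items $i_1,\dots,i_c$ in cyclic order. For $1\le a\le\lfloor c/2\rfloor$, take the $k_t$-path from $i_{2a-1}$ to $i_{2a}$, move $i_{2a-1}$ from $A$ to $E^+$, and move $i_{2a}$ from $A$ to $E^-$. Let $\mathcal P$ be the family of all these paths.
\item Call \Transfer$(k_t,\mathcal P,g)$. For every $i\in A$ whose marked token is moved by this call, replace $\sigma(i)$ by $\tau_{k_t}(\sigma(i))$.
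\item Go back to Step~\ref{st:cycles}, with the same $t$.
\end{enumerate}
\item\label{st:steer} Otherwise, \emph{discard} all crowded items from $A$. Then, for every $i\in A$ with $\sigma(i)\notin S_t$, switch the $k_t$-cycle of $i$ and replace $\sigma(i)$ by $\tau_{k_t}(\sigma(i))$.
\end{enumerate}
\item\label{st:bank} For each item $i$ still in $A$, in turn: let $k=y_n-x_i$ in the current configuration, so that $(i,n)$ is a $k$-path. Call \Transfer$(k,\{(i,n)\},g)$ and add $i$ to $E^+$.
\item \textbf{Return} $(E^+,E^-)$.
\end{enumerate}\\
\hline
\end{tabular}
\end{center}

\paragraph{The main loop.} After the initialization we run the following procedure. We call one iteration of its loop a \emph{phase}.

\begin{center}
\begin{tabular}{|p{0.95\textwidth}|}
\hline
\Solve
\begin{enumerate}
\item While some $u_{i,j}$ is nonzero:
\begin{enumerate}
\item Choose a type $(j,s)$ of maximum weight, and let $(E^+,E^-)$ be the output of \Serve$(E_{j,s},2^se_j)$.
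\item For $i\in E^+$, subtract $2^s$ from $u_{i,j}$.
\item For $i\in E^-$, add $2^s$ to $u_{i,j}$. If the result is at least $2^{d_j+2}$, replace it by its remainder modulo $m_j$.
\end{enumerate}
\item \textbf{Return} $x$ and $y$.
\end{enumerate}\\
\hline
\end{tabular}
\end{center}

\subsection{The Analysis}
We begin with the effect of the basic operations.

\begin{lemma}\label{lem:basic}
The following statements hold for all $k,g\in G$.
\begin{enumerate}[label=(\roman*)]
\item Switching a $k$-cycle of a proper configuration keeps the configuration proper and changes no value.
\item \Restore$(k)$ takes $O(n)$ time and produces a proper configuration. An item that had two left tokens gains $k$, an item that had two right tokens loses $k$, and all other values are unchanged.
\item \Transfer$(k,\mathcal P,g)$ takes $O(n)$ time and produces a proper configuration. The first item of each path gains $g$, the last item of each path loses $g$, and all other values are unchanged.
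\end{enumerate}
\end{lemma}
\begin{proof}
If both tokens of a proper item are moved along $k$-links, then both change sides, and their positions change by $+k$ and $-k$. So the item stays proper and keeps its value. This proves (i).

For (ii), note that $\Gamma$ is the union of two perfect matchings. Its components are therefore even cycles, possibly of length two, and the coloring exists and can be found in $O(n)$ time. The two tokens on a link have different colors. Hence a token is moved exactly if it is left and black, or right and white. Afterwards all black tokens are right and all white tokens are left. Siblings have different colors, so the configuration is proper. For an item that was proper, either both tokens are moved or neither is, and its value is unchanged. For an item with two left tokens only the black one is moved, which adds $k$. For an item with two right tokens only the white one is moved, which subtracts $k$.

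For (iii), consider the switching of the paths. An interior item of a path has both tokens moved, so it stays proper and keeps its value. The first item has only its left token moved. It gains $k$ and now has two right tokens. The last item has only its right token moved. It loses $k$ and now has two left tokens. Items outside the paths are not affected. By (ii), after \Restore$(k-g)$ the configuration is proper, each first item has gained $k-(k-g)=g$, each last item has gained $-k+(k-g)=-g$, and no other value has changed.
\end{proof}

The next lemma is the key to our result. We prove it in Section~\ref{sec:serve}.

\begin{lemma}\label{lem:serve}
Started in a proper configuration, \Serve$(E,g)$ takes $O(n\log n)$ time and ends in a proper configuration. It returns disjoint sets $E^+,E^-\subseteq E$ with
\[
|E^+|\ge|E^-|\qquad\text{and}\qquad |E^+|+|E^-|\ge\tfrac34|E|.
\]
Every item of $E^+$ gains $g$, every item of $E^-$ loses $g$, and every other item except the bank keeps its value. Moreover, Step~\ref{st:cycles} is executed at most $7T$ times, and at most $12T$ items reach Step~\ref{st:bank}.
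\end{lemma}

To count the phases we need a bound on the cost of a carry. For an integer $u\ge0$, let $w(u)$ be the sum of $(3/2)^s$ over all bits $s$ that are set in $u$.

\begin{lemma}\label{lem:carry}
In a phase of type $(j,s)$, the number $w(u_{i,j})$ decreases by $(3/2)^s$ for each $i\in E^+$, and increases by at most $\frac12(3/2)^s$ for each $i\in E^-$.
\end{lemma}
\begin{proof}
In both cases bit $s$ of $u=u_{i,j}$ is set before the phase. Subtracting $2^s$ clears this bit and changes no other, which gives the first statement.

Let $s'>s$ be the lowest bit above $s$ that is not set in $u$. Adding $2^s$ clears the bits $s,\dots,s'-1$ and sets bit $s'$. Thus
\[
w(u+2^s)-w(u)=(3/2)^{s'}-\sum_{a=s}^{s'-1}(3/2)^a=2\,(3/2)^s-(3/2)^{s'}\le\tfrac12(3/2)^s .
\]
If $u+2^s\ge2^{d_j+2}$, then $w(u+2^s)\ge(3/2)^{d_j+2}>2\,(3/2)^{d_j}$. The remainder $u'$ modulo $m_j$ is less than $2^{d_j}$, so $w(u')\le\sum_{a<d_j}(3/2)^a<2\,(3/2)^{d_j}$. Hence passing to the remainder only decreases $w$.
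\end{proof}

These lemmas imply the main theorem.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
\textbf{Correctness.} By Lemma~\ref{lem:serve}, every phase ends in a proper configuration. The updates of the debts match the changes of the values, and $m_je_j=0$, so every phase preserves~\eqref{eq:debt}. When the loop ends, $\val(i)=b_i$ for all $i<n$. In any configuration the values add up to $2\sum_{z\in G}z=0$. Since the $b_i$ also add up to zero, we get $\val(n)=b_n$.

\textbf{Number of phases.} Consider the potential
\[
W=\sum_{i<n}\sum_{j\in[r]}w(u_{i,j})=\sum_{(j,s)}(3/2)^s\,|E_{j,s}| .
\]
The type $(j,s)$ chosen in a phase has weight at least $W/Q$. By Lemmas~\ref{lem:serve} and~\ref{lem:carry}, the phase decreases $W$ by at least
\[
(3/2)^s\Bigl(|E^+|-\tfrac12|E^-|\Bigr)\ \ge\ (3/2)^s\cdot\frac{|E^+|+|E^-|}{4}\ \ge\ \frac{3}{16}\,(3/2)^s\,|E_{j,s}|\ \ge\ \frac{3W}{16Q},
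\]
where the first inequality uses $|E^+|\ge|E^-|$. Initially $w(u_{i,j})\le u_{i,j}<m_j$, and $\sum_jm_j\le\prod_jm_j=n$, so $W<n^2$. As long as some debt is nonzero we have $W\ge1$. Thus there are at most $1+\frac{16}{3}Q\ln(n^2)=O(\log^2 n)$ phases.

\textbf{Time and space.} In each phase we count the sets $E_{j,s}$ from scratch, in $O(nQ)$ time. To compare their weights exactly, we multiply them by $2^{1+\max_jd_j}$, which gives integers of $O(\log n)$ bits. The call to \Serve{} takes $O(n\log n)$ time, and the debts are updated in $O(n)$ time. The total time is therefore $O(n\log^3 n)$. At any moment we store a constant number of arrays of $O(n)$ words.
\end{proof}

\subsubsection{Pairing or Steering: Proof of Lemma~\ref{lem:serve}}\label{sec:serve}
We first record the properties of the levels.

\begin{claim}\label{cl:levels}
The set $S_0$ contains every slot. For $1\le t\le T$, the map $\tau_{k_t}$ sends $S_{t-1}$ to itself and sends $S_{t-1}\setminus S_t$ into $S_t$.
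\end{claim}
\begin{proof}
The second sentence follows from~\eqref{eq:levels}, since $\tau_{k_t}$ is an involution. For the same reason, a slot $p$ lies in $S_{t-1}$ if and only if $p$ or $\tau_{k_t}(p)$ lies in $S_t$. So $p\in S_0$ if and only if some subsequence of $\tau_{k_1},\dots,\tau_{k_T}$, applied in this order, takes $p$ to $(0,\Lf)$.

Let $z$ be the position of $p$. If $p$ is a right slot, we first apply $\tau_{k_1}=\tau_0$. In either case we are now at $(z,\Lf)$. Applying $\tau_{k_{2a}}=\tau_{g_a}$ and then $\tau_{k_{2a+1}}=\tau_0$ takes any left slot $(z',\Lf)$ to $(z'+g_a,\Lf)$. We do this for a set of indices $a$ such that the corresponding $g_a$ add up to $-z$, and arrive at $(0,\Lf)$.
\end{proof}

Fix a call \Serve$(E,g)$ and let $N=|E|$. The paths chosen in Step~\ref{st:pair} join consecutive active items of a cycle, and no two of them share an item. In Step~\ref{st:bank} we have $i\ne n$. Thus all calls to \Transfer{} are valid, and by Lemma~\ref{lem:basic} the configuration is proper between any two steps.

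\begin{claim}\label{cl:count}
Step~\ref{st:loop} makes fewer than $6T$ calls to \Transfer{} and discards at most $N/4$ items.
\end{claim}
\begin{proof}
On a cycle with $c\ge2$ active items, $2\lfloor c/2\rfloor\ge2c/3$ of them are paired. So for each call to \Transfer{} more than $\frac23\cdot\frac{N}{4T}=\frac{N}{6T}$ items leave $A$. No item ever returns to $A$, which gives the first bound. Step~\ref{st:steer} is executed once for each $t$ and discards at most $N/(4T)$ items each time.
\end{proof}

We now follow the marked tokens. For a slot $p$ and $z\in G$, let $p+z$ be the slot on the same side as $p$ whose position is larger by $z$. Directly from the definition of $\tau_k$,
\begin{equation}\label{eq:commute}
\tau_k(p+z)=\tau_k(p)+z\qquad\text{and}\qquad \tau_{k-g}(p)\in\{\tau_k(p)-g,\ \tau_k(p)+g\}.
\end{equation}

\begin{claim}\label{cl:invariant}
Consider a moment at which Step~\ref{st:cycles} is entered with index $t$, or at which Step~\ref{st:bank} is entered, in which case we put $t=T+1$. Let $q$ be the number of calls to \Transfer{} that \Serve{} has made so far. Then for every active item $i$:
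\begin{enumerate}[label=(\roman*)]
\item $\sigma(i)\in S_{t-1}$;
\item the marked token of $i$ is on the slot $\sigma(i)+hg$, for some integer $h$ with $|h|\le q$.
\end{enumerate}
\end{claim}
\begin{proof}
At the first such moment, (i) holds by Claim~\ref{cl:levels} and (ii) holds with $h=0$. Suppose that both hold when Step~\ref{st:cycles} is entered with index $t$. Let $i$ be an item that is still active at the next such moment. There are two cases.

\textbf{Case I: the algorithm pairs items in Step~\ref{st:pair}.} Then $t$ stays the same and $q$ increases by one. The interior items of the paths are not active and their ends leave $A$, so $i$ lies on none of the paths. Its marked token can thus be moved only by \Restore$(k_t-g)$, and at most once. If it is not moved, there is nothing to prove. Otherwise, by~\eqref{eq:commute}, its new slot is
\[
\tau_{k_t-g}\bigl(\sigma(i)+hg\bigr)=\tau_{k_t}(\sigma(i))+(h\pm1)g .
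\]
The new nominal slot is $\tau_{k_t}(\sigma(i))$, so (ii) is preserved. It lies in $S_{t-1}$ by Claim~\ref{cl:levels}, so (i) is preserved.

\textbf{Case II: the algorithm executes Step~\ref{st:steer}.} Then $t$ increases by one and $q$ stays the same. As $i$ is not discarded, it is the only active item on its $k_t$-cycle. Switching another cycle does not move its tokens. If $\sigma(i)\in S_t$, then neither $\sigma(i)$ nor the marked token changes, and we are done. Otherwise the cycle of $i$ is switched, and the marked token moves to
\[
\tau_{k_t}\bigl(\sigma(i)+hg\bigr)=\tau_{k_t}(\sigma(i))+hg .
\]
The new nominal slot $\tau_{k_t}(\sigma(i))$ lies in $S_t$ by Claim~\ref{cl:levels}. So (i) and (ii) hold with index $t+1$.
\end{proof}

We can now complete the proof of Lemma~\ref{lem:serve}. When Step~\ref{st:bank} is entered, Claim~\ref{cl:invariant} shows that every active item has nominal slot $(0,\Lf)$. Together with Claim~\ref{cl:count}, it follows that the marked tokens of these items all lie in the set
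\[
\{(hg,\Lf):\ h\in\Z,\ |h|<6T\}.
\]
Different tokens occupy different slots, so at most $12T$ items reach Step~\ref{st:bank}.

Each execution of Step~\ref{st:cycles} is followed by a call to \Transfer{} or by an execution of Step~\ref{st:steer}. Hence there are at most $7T$ such executions. Each of them, together with the step that follows it, takes $O(n)$ time, because the paths or cycles that are switched are disjoint and membership in $S_t$ is read from the array of levels. Step~\ref{st:bank} takes $O(n)$ time per item. The total is $O(nT)=O(n\log n)$.

Every item of $E$ is either discarded or put into exactly one of $E^+$ and $E^-$. So $|E^+|+|E^-|\ge3N/4$ by Claim~\ref{cl:count}. Step~\ref{st:pair} adds equally many items to the two sets, and Step~\ref{st:bank} adds only to $E^+$, so $|E^+|\ge|E^-|$. Finally, consider all the paths passed to \Transfer. An item of $E^+$ is an end of exactly one of them, where it is the first item. An item of $E^-$ is an end of exactly one of them, where it is the last item. No other item, except the bank, is an end of any of them. The statement about the values now follows from parts (i) and (iii) of Lemma~\ref{lem:basic}. \qed

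\section{Finding the Permutations in Parallel}\label{sec:parallel}
In this section we prove Theorem~\ref{thm:parallel}.

\subsection{High-Level Ideas}
We keep the order of the phases and of the steps of \Serve. Apart from counting, the only nonlocal work within a step is to walk around the cycles of a permutation. This can be done by the standard technique of pointer jumping (see, e.g., \cite{JaJ92}), which we use in the following form.

\begin{lemma}\label{lem:jump}
Let $\rho$ be a permutation of $[m]$, where $m\le2n$, and let every element have a label in $\{0,1\}$. In $O(\log n)$ time, $n$ processors of a CREW PRAM can compute for every element $v$: the least element of its cycle; the sum of the labels on its cycle; and the sum of the labels along the cycle from the least element up to and including $v$.
\end{lemma}
\begin{proof}
After $a$ doubling rounds, $v$ knows $\rho^{2^a}(v)$ and the minimum of $v,\rho(v),\dots,\rho^{2^a-1}(v)$. So $\lceil\log m\rceil$ rounds give the least elements. We cut each cycle just before its least element. Doubling along the resulting lists, once in each direction, gives the prefix and suffix sums of the labels, and hence also the totals.
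\end{proof}

\subsection{A Deterministic Parallel Algorithm}
\begin{proof}[\textbf{Proof of Theorem~\ref{thm:parallel}}]
Distinct $k$-links are disjoint, so any given set of them can be switched in constant time without write conflicts. It remains to select the links.

\textbf{Implementing \Restore.} Number the tokens. For a token $v$, let $\rho(v)$ be the sibling of the token that shares a $k$-link with $v$. The permutation $\rho$ advances two edges along a cycle of $\Gamma$. Each cycle of $\Gamma$ therefore splits into exactly two cycles of $\rho$, which are its two color classes, and siblings lie in different classes. We color $v$ black if the least token on its $\rho$-cycle is smaller than the least token on the $\rho$-cycle of its sibling, and white otherwise. By Lemma~\ref{lem:jump}, \Restore{} takes $O(\log n)$ time. So does \Transfer, once the arcs of the paths are known.

\textbf{Implementing \Serve.} In Step~\ref{st:cycles} we apply Lemma~\ref{lem:jump} to $\pi_{k_t}$, with label $1$ on the active items. Every item $i$ learns the number $c(i)$ of active items on its cycle and its prefix sum $f(i)$. An active item is crowded if $c(i)\ge2$, and the crowded items are counted in $O(\log n)$ time. In Step~\ref{st:pair} we list the active items of a cycle starting from its least item. Then the arc leaving an item $i$ belongs to a path of $\mathcal P$ exactly if $f(i)$ is odd and $f(i)<c(i)$. An active item joins $E^+$ if it satisfies this condition, and joins $E^-$ if $f(i)$ is even. In Step~\ref{st:steer} we apply Lemma~\ref{lem:jump} again, with label $1$ on the remaining active items that have $\sigma(i)\notin S_t$, and switch the cycles whose sum is positive. The items of Step~\ref{st:bank} are listed by a prefix sum and handled one after another. By the counts in Lemma~\ref{lem:serve}, \Serve{} takes $O(T\log n)=O(\log^2 n)$ time.

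\textbf{Running time.} The tables of Appendix~\ref{app:implementation}, the levels and the initial debts are computed in $O(\log n)$ time. In a phase, we count the $Q$ sets $E_{j,s}$ one after another in $O(\log^2 n)$ total time, call \Serve, and update the debts in constant time. As there are $O(\log^2 n)$ phases, the total time is $O(\log^4 n)$.
\end{proof}

\appendix
\begin{center}\Large\bf Appendix\end{center}

\section{Deferred Implementation Details from Section~\ref{sec:prelim}}\label{app:implementation}
Adding coordinate by coordinate takes $\Theta(r)$ time, and $r$ can be as large as $\log n$. To avoid this, let $a$ be the least index with $m_1\cdots m_a>\sqrt n$, and write $G=G'\times\Z_{m_a}\times G''$, where $G'$ consists of the factors before $a$ and $G''$ of those after $a$. Both $G'$ and $G''$ have order at most $\sqrt n$. Their addition and negation tables have $O(n)$ entries in total. Each entry can be computed on its own in $O(r)$ time. This takes $O(n\log n)$ time sequentially, or $O(\log n)$ time with $n$ processors.

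The index of an element of $G$ is split into its three parts by two divisions. An operation in $G$ then consists of two table lookups and one operation modulo $m_a$, after which the three parts are recombined in constant time.

\section{Applications: Proof of Corollary~\ref{cor:applications}}\label{app:applications}
\paragraph{Distinct sums.} For (a), put $b_i=0$ for $m<i<n$ and $b_n=-\sum_{i\le m}b_i$. Apply Theorem~\ref{thm:main} and let $a_i=-x_i$. The $a_i$ are distinct, and so are the sums $a_i+b_i=y_i$.

\paragraph{Juggling sequences.} For (b), let $h_1,\dots,h_n$ be the given integers. Their residues add up to zero in $\Z_n$. Apply Theorem~\ref{thm:main} to these residues and let $a_i\in\{0,\dots,n-1\}$ represent $-x_i$. Put $t_{a_i}=h_i$. This is a rearrangement, and the numbers $a_i+t_{a_i}\equiv y_i\pmod n$ are distinct modulo $n$.

\paragraph{The simplex code.} For (c) we follow the reduction in~\cite{HKRS23}. Let $H\le\F_2^d$ be the subgroup of vectors of even weight. Deleting the last coordinate identifies $H$ with $\Z_2^{d-1}$, which has order $n$. Fix a vector $v$ of odd weight and apply (a) in $H$ to the elements $v_i+v$, for $i<n$. We get distinct vectors $a_1,\dots,a_{n-1}$ of even weight such that the vectors $c_i=a_i+v_i$, which have odd weight, are distinct as well. Let $c$ be the unique vector of odd weight that is not among the $c_i$, and let $z=c+v_n\in H$. We output
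\[
I_i=\{a_i+z,\ c_i+z\}\setminus\{0\}\quad(i<n),\qquad I_n=\{c+z\}=\{v_n\}.
\]
These sets are disjoint, because the $2n-1$ vectors $a_i$, $c_i$ and $c$ are distinct. The vectors in $I_i$ add up to $v_i$ for every $i$. \qed

\end{document}
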